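# The sharp step-size threshold for almost sure convergence of stochastic gradient descent in non-convex problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the step-sizes $\gamma_n=\Theta(1/n^p)$ for which stochastic gradient descent (SGD) is guaranteed to converge with probability 1 in non-convex problems. If the objective is bounded below and smooth of order $s\ge2$, and the noise has bounded $q$-th moments, then the values converge and the gradients vanish whenever $p>\max\{1/q,\,s/(3s-2)\}$. No coercivity, gradient bound or Sard-type condition is needed. The threshold is exact in every dimension, including the endpoint. For confining objectives it remains exact when the dimension exceeds $s$, and it drops to $1/q$ otherwise. The main tool is an energy inequality for perturbed gradient flows of polynomials, with a constant independent of the coefficients.

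## 1. Introduction

There are two standard routes to the almost sure convergence of SGD on a non-convex function $f:\mathbb R^d\to\mathbb R$. Supermartingale arguments ask little of $f$, but they require $p>1/2$. The ODE method allows larger steps: Mertikopoulos, Hallak, Kavis and Cevher [15] reach $p>2/(q+2)$. In exchange, they restrict $f$ at infinity and require $d$ derivatives, so that Sard's theorem applies. This leaves three questions:

- **(Q1)** How slowly may the step-size decay if nothing is known about the critical set of $f$ or its growth?
- **(Q2)** Can SGD really fail beyond that point?
- **(Q3)** What is the exact range for objectives that behave at infinity as in [15]?

**On (Q1).** It suffices that $p>\max\{1/q,\,s/(3s-2)\}$, where $s$ is the order of smoothness (Theorem 1). For bounded noise, a Lipschitz Hessian gives $p>3/7$ and Lipschitz third derivatives give $p>2/5$. The threshold tends to $1/3$ as $s\to\infty$.

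**On (Q2).** It can. For every $p\le s/(3s-2)$, bounded unbiased noise can make SGD climb a slope and fall from the top infinitely often (Theorem 2). If $d>s$, this can happen inside a compact set. In particular, the convergence theorem of [15] is false for every order of smoothness $2\le s<d$.

**On (Q3).** When Sard's theorem applies, $p>1/q$ suffices (Theorem 3). Together, the three theorems give the following classification.

| Class of objectives | Convergence is guaranteed if and only if |
|---|---|
| $s$-smooth, any $d\ge1$ | $p>\max\{1/q,\ s/(3s-2)\}$ |
| $s$-smooth and confining, $d>s$ | $p>\max\{1/q,\ s/(3s-2)\}$ |
| $s$-smooth and confining, $d\le s$ | $p>1/q$ |

**Related work.** The range $p>1/2$ is due to Bertsekas and Tsitsiklis [4]. The analysis of [15] builds on Benaïm [3]. Jin et al. [12] removed its gradient bound, while keeping coercivity and $d$ derivatives. In their original version, values converge for $p>1/q$ and gradients for $p>2/(q+2)$. Nguyen et al. [17] established the sharp threshold $1/q$ under a Lyapunov drift condition with a unique solution. Theorem 3 and Theorem 2(a) are close to these works and use standard arguments. Our contribution lies in Theorem 1 and Theorem 2(b).

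Fang, Lin and Zhang [9] combined quadratic models with exit times from small balls to obtain a finite-horizon complexity of $\tilde O(\varepsilon^{-3.5})$ under a Lipschitz Hessian. We borrow this localization, and their scaling corresponds to our exponent $3/7$. Models of higher degree call for a different argument, which draws on the Lipschitz stratifications of Mostowski [16] and Parusiński [18]. Lai and Song [13] and Chzhen and Schechtman [7] have applied these stratifications to definable objectives; our objectives need not be definable. The counterexamples combine the noise-driven ratchet of Büttiker [6] and Landauer [14] with Whitney's critical arc [20].

**Notation.** We write $|\cdot|$ for the Euclidean norm and $e_1,\dots,e_d$ for the standard basis. The positive constants $c,C$ may change from line to line. The 2-variation of a path $U$ on an interval $I$ is
$$[U]_I=\sup\Big(\sum_i|U(t_{i+1})-U(t_i)|^2\Big)^{1/2},$$
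with the supremum over partitions of $I$. Symbols introduced in an appendix are local to it.

## 2. Problem setup and assumptions

### 2.1. Assumptions on the objective

Fix a real number $s\ge2$ and let $m=\lceil s\rceil-1$.

**Assumption 1.** $f$ is *$s$-smooth*: it is bounded below and of class $C^m$, the derivatives $\nabla^jf$ are Lipschitz for $1\le j<m$, and $\nabla^mf$ is $(s-m)$-Hölder on $\mathbb R^d$.

For $s=2$, the regularity required is just a Lipschitz gradient. An $s$-smooth function is $s'$-smooth for all $s'\in[2,s]$. We write $L$ for the Lipschitz constant of $\nabla f$.

The next assumption describes the behavior at infinity required in [15]. Theorem 1 does not use it.

**Assumption 2.** $f$ is *confining*: $\nabla f$ is bounded, the sublevel sets of $f$ are bounded, and $\{|\nabla f|\le\varepsilon\}$ is bounded for some $\varepsilon>0$.

### 2.2. Stochastic gradient descent

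From a fixed initial point $X_1$, the algorithm iterates
$$X_{n+1}=X_n-\gamma_n\big(\nabla f(X_n)+Z_n\big).\tag{SGD}$$
The step-sizes are deterministic and positive, with $\gamma_n=\Theta(1/n^p)$ for some $p\in(0,1]$.

**Assumption 3.** For some filtration $(\mathcal F_n)$, the error $Z_n$ is $\mathcal F_{n+1}$-measurable and satisfies $\mathbb E[Z_n\mid\mathcal F_n]=0$ and $\mathbb E[|Z_n|^q\mid\mathcal F_n]\le\sigma^q$. Here $q\in[2,\infty]$, and $q=\infty$ means $|Z_n|\le\sigma$.

This covers the oracles $Z_n=Z(X_n;\omega_n)$ with i.i.d. seeds considered in [15]. We say that a run of (SGD) *converges* if $f(X_n)$ has a finite limit and $\nabla f(X_n)\to0$.

## 3. Stochastic approximation

**Interpolation.** Let $\tau_n=\sum_{k<n}\gamma_k$, and let $X(t)$ be the piecewise affine path with $X(\tau_n)=X_n$. Put $Y(t)=\int_0^t\nabla f(X(u))\,du$ and $M=X+Y$. Then $X$ is a gradient flow forced by $M$, and
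$$\dot M(t)=-Z_n+\nabla f(X(t))-\nabla f(X_n),\qquad\tau_n<t<\tau_{n+1}.\tag{1}$$
We control $M$ with the inequalities of Doob and Burkholder [5]. For $k\ge2$ and finitely many martingale differences $d_n$,
$$\mathbb E\max_j\Big|\sum_{n\le j}d_n\Big|^k+\mathbb E\Big(\sum|d_n|^2\Big)^{k/2}\le C_k\,\mathbb E\Big|\sum d_n\Big|^k,\tag{2}$$
$$\mathbb E\Big|\sum d_n\Big|^k\le C_k\,\mathbb E\Big[\Big(\sum\mathbb E[|d_n|^2\mid\mathcal F_n]\Big)^{k/2}+\max_n|d_n|^k\Big].\tag{3}$$

**Polynomial models.** We will follow $X$ over time windows whose length is a power of $n$. On each window, $f$ is replaced by a Taylor polynomial. After rescaling, its coefficients are unbounded, so we need an estimate that depends only on its degree.

**Definition 1.** A *test triple* $(\xi,b,h)$ for a polynomial $P$ consists of a 1-Lipschitz map $\xi:\mathbb R^d\to\mathbb R^d$ and real numbers $b,h$ such that
$$|\langle\xi(x),\nabla P(x)\rangle-h|\le|P(x)-b|\qquad\text{for all }x\in\mathbb R^d.$$

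**Proposition 1 (energy inequality).** *Let $A\ge1$, $\varepsilon\in(0,1)$ and $n\ge1$, and let $P$ be a polynomial on $\mathbb R^d$ of degree at most $m$. Let $x_i,y_i\in\mathbb R^d$ and $E_i\in\mathbb R$ for $0\le i\le n$, and put $D_i=1+E_i-E_{i+1}$. Suppose that, for all $0\le i<j\le n$:*

- *(a) $|x_{i+1}-x_i|^2\le AD_i$;*
- *(b) $|x_j-x_i+y_j-y_i|^2\le A(j-i)$;*
- *(c) $|\langle\xi(x_i),y_{i+1}-y_i\rangle-h|\le|E_i-b|+AD_i$ for every test triple $(\xi,b,h)$ for $P$.*

*Then*
$$E_n-E_0+\frac{|x_n-x_0|^2}{2An}\le C(m,d,A,\varepsilon)\,n^\varepsilon.$$

Here $x_i$ stands for the position, $y_i$ for the accumulated gradient, and $E_i$ for the value of $P$. Condition (a) allows the value to rise by one unit at every step. The conclusion limits the total rise to $O(n^\varepsilon)$ and shows that a long displacement forces a descent. The proof is in Appendix A.

## 4. Convergence analysis

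### 4.1. Almost sure convergence

**Theorem 1.** *Suppose that Assumptions 1 and 3 hold and that*
$$p>\max\Big\{\frac1q,\ \frac{s}{3s-2}\Big\}.$$
*Then, with probability 1, $f(X_n)$ has a finite limit and $\nabla f(X_n)\to0$.*

Since $pq>1$, we also have $\gamma_nZ_n\to0$, and hence $X_{n+1}-X_n\to0$, almost surely. This yields the following.

**Corollary 1.** *If in addition $f$ has bounded sublevel sets, then almost surely $X_n$ is bounded, and its limit points form a connected set of critical points on which $f$ is constant.*

*Sketch of proof of Theorem 1.* Let $\gamma$ be the current step-size, and ignore factors $\gamma^{\pm\varepsilon}$.

1. We cut time into cells on which $f$ is nearly quadratic, and we measure energy at the average position on each cell. This removes the transient effect of large jumps.
2. On a ball of radius $\gamma^{1/s}$, $f$ is a polynomial up to an error $O(\gamma)$. By Proposition 1, the energy rises by only $O(\gamma)$ during a visit to such a ball of at most $\gamma^{2/s-2}$ iterations. Leaving the ball much sooner lowers the energy.
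3. The net gain per iteration is therefore $O(\gamma^{3-2/s})$, which is summable when $p>s/(3s-2)$.

Appendix B contains the full proof.

### 4.2. Non-convergence

**Theorem 2.** *Let $d\ge1$ and $s\ge2$.*

*(a) If $p\le1/q$, there are $f$ and $Z_n$ satisfying Assumptions 1–3 for which almost every run fails to converge.*

*(b) If $p\le s/(3s-2)$, there are an $s$-smooth $f$ and a bounded Borel vector field $z$ with the following property. Let $Z_n=\omega_nz(X_n)$, where the $\omega_n$ are independent uniform signs. For every $\delta>0$ there are $X_1$ and $n_0$ such that, with $\gamma_n=(n+n_0)^{-p}$ and with probability at least $1-\delta$,*
$$\liminf f(X_n)\le0,\qquad\limsup f(X_n)\ge1,\qquad\limsup|\nabla f(X_n)|>0.$$
*If $d>s$, then $f$ can be chosen confining.*

*Proof of (a).* We use rare large jumps; compare [17]. Take $f(x)=\sqrt{1+|x|^2}$. Let the $Z_n$ be independent, equal to $\pm n^pe_1$ with probability $1/(2n)$ each, and zero otherwise. Then $\mathbb E|Z_n|^q\le1$. Convergence would force $X_n\to0$ and so $\gamma_nZ_n\to0$. By the second Borel–Cantelli lemma, this has probability zero. ∎

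Part (b) is proved in Appendix C.

### 4.3. Convergence under Sard's condition

**Theorem 3.** *Suppose that Assumptions 1–3 hold and that the critical values of $f$ have empty interior. If $p>1/q$, then almost every run converges.*

The condition on critical values holds whenever $f$ has locally Lipschitz derivatives of order $d-1\ge1$ [2], and for all $C^1$ functions when $d=1$. It therefore holds when $d\le s$, which completes the table in the introduction.

*Proof.* We may assume $q<\infty$. Choose $\varepsilon>0$ with $(p-\varepsilon)q>1$, and let $Z_n'=Z_n\mathbf 1\{|Z_n|\le n^{p-\varepsilon}\}$. Almost surely $Z_n'=Z_n$ for large $n$, and $\mathbb E[Z_n'\mid\mathcal F_n]\to0$.

Consider the martingale with increments $\gamma_j(Z_j'-\mathbb E[Z_j'\mid\mathcal F_j])$. By (2) and (3), its oscillation on $[\tau_n,\tau_n+2]$ has $k$-th moment $O(n^{-kp/2}+n^{-k\varepsilon})$, which is summable for large $k$. Since $X_{n+1}-X_n\to0$, (1) shows that the oscillation of $M$ on $[t,t+1]$ tends to zero almost surely.

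The path $u\mapsto X(t)-\int_t^u\nabla f(X)$ thus stays within $o(1)$ of $X$ on $[t,t+1]$. Differentiating $f$ along it gives, uniformly in $u\in[t,t+1]$,
$$f(X(u))=f(X(t))-\int_t^u|\nabla f(X)|^2+o(1).\tag{4}$$
Every open interval contains a nondegenerate closed interval on whose preimage $|\nabla f|$ is bounded away from zero. By (4), $f(X(t))$ eventually stops crossing such an interval upward. Hence $f(X(t))$ has a limit. The limit is finite by (4), because $|\nabla f|$ is bounded away from zero where $f$ is large.

Now (4) gives $\int_t^{t+1}|\nabla f(X)|^2\to0$. The oscillation of $X$ on $[t,t+1]$ therefore vanishes, and so $\nabla f(X(t))\to0$. ∎

## 5. Concluding remarks

For power-law schedules and bounded noise, the Robbins–Monro condition $\sum\gamma_n^2<\infty$ is the case $s=2$ of the sharp condition $\sum\gamma_n^{3-2/s}<\infty$. Our proof loses a factor $n^\varepsilon$, so it does not establish this criterion for arbitrary step-size sequences. The noise in Theorem 2(b) is state-dependent and degenerate, and we do not determine the threshold for narrower classes such as additive Gaussian noise.

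## Appendix A. The energy inequality

We use quantifier elimination, $C^1$ cell decomposition, uniform finiteness and definable choice for semialgebraic sets [8]. We also use the following theorem of Fefferman and Shvartsman [10, Theorem 1.1].

**Finiteness principle.** *Let $F$ map a metric space to nonempty compact convex subsets of $\mathbb R^d$. If every restriction of $F$ to at most $2^d$ points has a $\Lambda$-Lipschitz selection, then $F$ has a $C(d)\Lambda$-Lipschitz selection.*

Fix a nonprincipal ultrafilter on $\mathbb N$. Limits in $k$, and the phrase "almost all $k$", refer to it.

### A.1. Existence of test triples

**Lemma A.1.** *For every semialgebraic family of functions $g:(0,1)\to\mathbb R$ there is a constant $C$ with the following property. For each member $g$ and each $\Lambda>0$, outside a set of measure at most $C/\Lambda$, the derivative $g'$ exists and $|g'|\le\Lambda|g|$.*

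*Proof.* Up to finitely many points, the exceptional set is a union of boundedly many intervals on which $g$ is $C^1$ and nonzero, with $|g'/g|>\Lambda$. Moreover, $\sum_{j\le J}c_j(t)g(t)^j=0$ for polynomials $c_j$, not all zero, with $J$ and the degrees bounded over the family. Discard the $c_j$ that vanish identically.

Consider one of these intervals, of length $\ell$. It has a subinterval $I$ of length $c\ell$ at distance at least $c\ell$ from all complex roots of the $c_j$. On $I$ we have $|c_j'/c_j|\le C/\ell$. So either $\ell\le C/\Lambda$, or every function $\log|c_ig^i/(c_jg^j)|$ with $i\ne j$ has derivative of modulus at least $\Lambda/2$ on $I$.

At each point, the two largest terms of the vanishing sum have ratio at most $J$. Thus one of these logarithms lies in $[-\log J,\log J]$. In the second case this gives $|I|\le C/\Lambda$, so $\ell\le C/\Lambda$ in both cases. ∎

The next lemma is a variant of the existence of Lipschitz vector fields along strata [16, 18].

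**Lemma A.2.** *Let $P^k$ be a sequence of polynomials of degree at most $m$, and let $S\subset\mathbb R^d\times\mathbb R$ be uncountable. There are $z=(a,b)\in S$, points $z_j\in S\setminus\{z\}$, a unit vector $(e,h)$ and $\eta>0$ such that:*

1. *$z_j\to z$ and $(z_j-z)/|z_j-z|\to(e,h)$;*
2. *for almost all $k$, $P^k$ has a test triple $(\xi^k,b,\eta h)$ with $\xi^k(a)=\eta e$.*

*Proof.* Let $\nu\ge1$ be the least dimension of a semialgebraic set containing uncountably many points of $S$. Cell decomposition gives a semialgebraic $C^1$ embedding $\phi=(a,b):(0,1)^\nu\to\mathbb R^d\times\mathbb R$ with $\phi^{-1}(S)$ uncountable. Let $S'$ be the set of non-isolated points of $\phi^{-1}(S)$. It is uncountable, so by the minimality of $\nu$ no nonzero polynomial vanishes on all of it.

For $l\le\nu$, a polynomial $P$ of degree at most $m$, and $\Lambda>0$, define $\mathcal B_l(P,\Lambda)\subset(0,1)^\nu$ as follows. Given $u$, put $x_0=a(u)$ and $v_0=\partial_la(u)$. Then $u\in\mathcal B_l(P,\Lambda)$ if there are points $x_1,\dots,x_{2^d}$ for which no vectors $v_1,\dots,v_{2^d}$ satisfy
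$$\begin{aligned}|v_i-v_j|&\le\Lambda|x_i-x_j|&&(i,j\ge0),\\ |\langle v_i,\nabla P(x_i)\rangle-\partial_lb(u)|&\le\Lambda|P(x_i)-b(u)|&&(i\ge1).\end{aligned}\tag{A.1}$$
These sets form a semialgebraic family. Choose the witnesses $x_i$ semialgebraically in $(u,P,\Lambda)$, and extend them by zero.

On a line parallel to the $l$-th axis, apply Lemma A.1 to the coordinates of $x_i-x_j$ and to $P(x_i)-b$. Outside a set of length $C/\Lambda$, the vectors $v_i=\partial_lx_i$ satisfy (A.1). Hence $\mathcal B_l(P,\Lambda)$ meets each such line in length at most $C/\Lambda$. In particular, each of its points is within $C/\Lambda$ of its boundary in $\mathbb R^\nu$.

The boundaries of the sets $\mathcal B_l(P^k,\Lambda)$, $l\le\nu$, lie in the zero set of a polynomial $Q_{k,\Lambda}$ of bounded degree whose coefficient vector has norm 1. Thus $|Q_{k,\Lambda}|\le C/\Lambda$ on these sets. Put $Q_\Lambda=\lim_kQ_{k,\Lambda}$, and let $Q\neq0$ be a limit point of $Q_\Lambda$ as $\Lambda\to\infty$. Pick $u\in S'$ with $Q(u)\ne0$, and then $\Lambda$ with $|Q_\Lambda(u)|>C/\Lambda$. For almost all $k$, the point $u$ lies in none of the sets $\mathcal B_l(P^k,\Lambda)$.

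For such $k$, the finiteness principle applies to
$$F(x)=\big\{v:\ |v-\partial_la(u)|\le\Lambda|x-a(u)|,\ \ |\langle v,\nabla P^k(x)\rangle-\partial_lb(u)|\le\Lambda|P^k(x)-b(u)|\big\}.$$
We obtain test triples $(\xi_l^k,b(u),\eta'\partial_lb(u))$ with $\xi_l^k(a(u))=\eta'\partial_la(u)$, where $\eta'>0$ is independent of $k$.

Put $z=\phi(u)$. Since $u$ is not isolated, there are points $z_j$ as in assertion 1, with $(e,h)$ in the range of $D\phi(u)$. For fixed $b$, the test triples form a symmetric convex set in $(\xi,h)$. A suitable combination of the triples above therefore proves assertion 2. ∎

### A.2. Proof of Proposition 1

**Step 1: rescaling.** Suppose that the proposition fails. Then there is a sequence of data, indexed by $k$, with
$$K:=\max_{i<j}\,(j-i)^{-\varepsilon}\Big(E_j-E_i+\frac{|x_j-x_i|^2}{2A(j-i)}\Big)\longrightarrow\infty.$$
By restricting and translating, we may assume that the maximum is attained at $(0,n)$ and that $x_0=0$, $E_0=0$. Condition (a) and Cauchy–Schwarz give $K\le n^{1-\varepsilon}$, so $n\to\infty$.

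Put $H=Kn^\varepsilon+|x_n|^2/n$. For $t\in[0,1]$ and $i=\lfloor nt\rfloor$, define
$$x^k(t)=\frac{x_i}{\sqrt{Hn}},\quad y^k(t)=\frac{y_i}{\sqrt{Hn}},\quad E^k(t)=\frac{E_i}{H},\quad P^k=\frac{P(\sqrt{Hn}\,\cdot)}{H}.$$
For $u<t$ in the grid $n^{-1}\mathbb Z\cap[0,1]$, the definition of $K$ gives
$$|x^k(t)-x^k(u)|^2\le2A(t-u)\big[(t-u)^\varepsilon+E^k(u)-E^k(t)\big].\tag{A.2}$$
In particular, $E^k(t)\le E^k(u)+(t-u)^\varepsilon$. Since the maximum is attained at $(0,n)$,
$$E^k(1)\ge-1,\qquad E^k(1)+|x^k(1)|^2\ge\tfrac12.\tag{A.3}$$
It follows that $-2\le E^k\le1$ and that $x^k$ is uniformly bounded. The pointwise limits $x,E$ satisfy (A.3), and they satisfy (A.2) for all $u<t$. In particular, $x$ is continuous.

**Step 2: testing.** Let $(\xi,b,h)$ be a test triple for $P^k$. Then $(\sqrt{Hn}\,\xi(\cdot/\sqrt{Hn}),Hb,Hh)$ is a test triple for $P$. For grid points $u<t$, let $\Sigma$ be the sum of $\langle\xi(x^k(v)),y^k(v+1/n)-y^k(v)\rangle$ over grid points $v\in[u,t)$. Put
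$$\Omega=(t-u)^\varepsilon+|E^k(u)-b|+|E^k(t)-b|.$$
The one-sided bound on $E^k$ gives $|E^k-b|\le\Omega$ on $[u,t]$. Summing (c) therefore yields
$$|\Sigma-h(t-u)|\le(t-u)\Omega+A/H+3A/n.$$

We compare $\Sigma$ with the one-term sum $\langle\xi(x^k(u)),y^k(t)-y^k(u)\rangle$ by successive refinement, as in Young integration [21]. Bisect $[u,t]$ repeatedly, as evenly as the grid permits. There are $O(\log n)$ generations, and generation $j$ has at most $2^j$ intervals, of length at most $\ell_j=2^{1-j}(t-u)$.

Splitting $[u',t']$ at $v$ changes the Riemann sum by at most $|x^k(v)-x^k(u')|\,|y^k(t')-y^k(v)|$. In generation $j$, the squared increments of $x^k+y^k$ sum to at most $A/H$, by (b). The bracket in (A.2) is nonnegative and its $E^k$ terms telescope, so the squared increments of $x^k$ sum to at most
$$2A\ell_j\big(2^j\ell_j^\varepsilon+|E^k(t)-E^k(u)|\big).$$
Summing over $j$, the total change is at most $C(t-u)\Omega+C(\log n)/H$. Since $H\ge n^\varepsilon$, a final use of (b) gives
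$$|\langle\xi(x^k(u)),x^k(t)-x^k(u)\rangle+h(t-u)|\le C(t-u)\Omega+o(1)\big(1+|\xi(x^k(u))|\big).\tag{A.4}$$

**Step 3: record times.** Let $w=x(1)$ and
$$\Psi(t)=E(t)+2\langle w,x(t)\rangle-\big(|w|^2+\tfrac14\big)t.$$
Then $\Psi(0)=0$, and $\Psi(1)\ge1/4$ by (A.3). For $u<t$, the increment $\Psi(t)-\Psi(u)$ is bounded above by a modulus of continuity in $t-u$. So for each $\lambda\in(0,1/4)$, the time $t_\lambda=\inf\{t:\Psi(t)\ge\lambda\}$ satisfies $\Psi(t_\lambda)=\lambda$. These times form an uncountable set $\mathcal T$ on which $\Psi$ is increasing.

Consequently, every difference quotient $(v,\omega)$ of the path $(x,E)$ between two times of $\mathcal T$ satisfies
$$\omega+2\langle w,v\rangle-|w|^2\ge\tfrac14.\tag{A.5}$$
In particular, $(x,E)$ is injective on $\mathcal T$, with Lipschitz inverse.

Apply Lemma A.2 to the image of $\mathcal T$. The points $z_j,z$ correspond to times $t_j\to t_*$, and $E(t_j)\to E(t_*)=b$. Let $(v_j,\omega_j)$ be the difference quotient between $t_*$ and $t_j$. Passing to the limit in (A.4), with the triples supplied by the lemma, gives
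$$\eta\,|\langle e,v_j\rangle+h|\le C\big(|t_j-t_*|^\varepsilon+|E(t_j)-b|\big)\longrightarrow0.$$
When $t_j<t_*$, we have also moved the argument of $\xi^k$ to $x(t_*)$. This costs at most $|x(t_j)-x(t_*)|^2$, which (A.2) absorbs.

If $e=0$, then $h=0$, which is impossible. So $e\ne0$. Since $(v_j,\omega_j)=\alpha_j((e,h)+o(1))$ for real numbers $\alpha_j$, we get $\alpha_j\to-h/|e|^2$. The quotients thus converge to a pair $(v,\omega)$ with $\omega=-|v|^2$. Now (A.5) reads $-|v-w|^2\ge1/4$, a contradiction. ∎

## Appendix B. Almost sure convergence

We prove Theorem 1. For a function bounded below with Lipschitz gradient, bounded conditional variance, $\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$, almost sure convergence is proved in [4]. We may therefore assume $p\le1/2$. After decreasing $s$ if necessary,
$$\kappa:=3-2/s\quad\text{satisfies}\quad2\le1/p<\kappa\le q,\qquad\kappa<\min\{s,3\}.$$
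Since $f$ is $\kappa$-smooth, its quadratic Taylor polynomial at any point has error $O(r^\kappa)$ at distance $r$, and gradient error $O(r^{\kappa-1})$, for all $r>0$.

Fix a small $\varepsilon>0$ depending on $p$ and $s$. For $N$ a power of 2, put
$$\gamma=N^{-p},\quad\theta=N^\varepsilon\gamma,\quad\rho=\theta^{1/\kappa},\quad\ell=\rho^{2-\kappa}=\rho^2/\theta,\quad\bar\ell=\ell\log N,\quad\bar\theta=\theta\log^2N.$$
The *epoch* $[\tau_N,\tau_{2N}]$ has length of order $N\gamma$, and $\bar\ell=o(N\gamma)$. Cover it, starting at $\tau_N$, by consecutive closed *blocks* $I_j$ of length $\bar\ell$. Let $3I_j$ denote the concentric interval of triple length.

### B.1. Probabilistic estimates

**Lemma B.1.** *Almost surely, for all large $N$, the following hold on $[\tau_{N/2},\tau_{4N}]$.*

1. *$X$ and $Y$ are $CN$-Lipschitz, and the mean of $|\nabla f(X)|$ over the epoch is at most 1.*
2. *$M=W+B$, where $[W]_I^2\le\theta\max\{|I|,\ell\}$ for every interval $I$.*
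3. *The total variations $\beta_j$ of $B$ on $3I_j$ satisfy $\sum_j(\beta_j^2/\ell+\beta_j^\kappa)\le N^{1+\varepsilon}\gamma^\kappa$.*

*Proof.* Once $L\gamma_n\le1$, we have
$$\mathbb Ef(X_{n+1})\le\mathbb Ef(X_n)-\tfrac12\gamma_n\mathbb E|\nabla f(X_n)|^2+C\gamma_n^2.$$
By Markov's inequality and Borel–Cantelli along powers of 2, eventually
$$\sum_{n\le4N}\gamma_n|\nabla f(X_n)|^2\le N^{1-2p+\varepsilon}.\tag{B.1}$$
Together with $\gamma_nZ_n\to0$, this proves assertion 1.

Let $z=\gamma^{1/\kappa-1}$ and $Z_n'=Z_n\mathbf 1\{|Z_n|\le z\}$. On $(\tau_n,\tau_{n+1})$, set
$$\dot W^0=-Z_n'+\mathbb E[Z_n'\mid\mathcal F_n],\qquad\dot W^1=\nabla f\big(X_n-(t-\tau_n)\nabla f(X_n)\big)-\nabla f(X_n).$$
Put $W=W^0+W^1$ and $B=M-W$. By (B.1) and $p>1/3$, we have $\int|\dot W^1|^2\le C\theta N^{1-3p}=o(\theta)$. Hence $[W^1]_I^2=o(\theta)|I|$.

Let $I$ have endpoints among the $\tau_n$. By (3), the increment of $W^0$ on $I$ has $L^k$ norm at most $C_k(\sqrt{\gamma|I|}+\gamma^{1/\kappa})$. By (2), the same bound holds for the square function along any deterministic partition of $I$ at such times.

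Every index interval is a disjoint union of dyadic intervals, with at most two of each size. So $[W^0]_I$ is at most $C$ times a sum of $O(\log N)$ such square functions. For large $k$, a union bound over the $O(N^2)$ intervals shows that eventually
$$[W^0]_I\le N^{\varepsilon/4}\big(\sqrt{\gamma|I|}+\gamma^{1/\kappa}\big)=o\big(\sqrt{\theta|I|}+\rho\big)$$
for all of them. Enlarging an arbitrary interval by $O(\gamma)$ proves assertion 2.

Finally, (1) gives
$$|\dot B|\le\zeta_n:=|Z_n-Z_n'|+|\mathbb E[Z_n'\mid\mathcal F_n]|+L\gamma_n|Z_n|.$$
The conditional moments of $\zeta_n$ of orders $1$, $2$ and $\kappa$ are at most $C(z^{1-\kappa}+\gamma)\le C\gamma^{(\kappa-1)/2}$, $Cz^{2-\kappa}$ and $C$, respectively. The interval $3I_j$ meets $O(\bar\ell/\gamma)$ steps. Centering $\zeta_n$ and using (3), we get
$$\mathbb E\beta_j^2\le Cv,\qquad\mathbb E\beta_j^\kappa\le C(v^{\kappa/2}+\bar\ell\gamma^{\kappa-1}),\qquad\text{where }v=\bar\ell^2\gamma^{\kappa-1}+\bar\ell\gamma z^{2-\kappa}.$$
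For large $N$ we have $v\le2N^{\varepsilon/3}\ell\bar\ell\gamma^{\kappa-1}\le\rho^2$, and so $v^{\kappa/2}\le v/\ell$. There are $O(N\gamma/\bar\ell)$ blocks, so the sum in assertion 3 has mean $O(N^{1+\varepsilon/3}\gamma^\kappa)$. Markov's inequality and Borel–Cantelli finish the proof. ∎

From now on we fix a realization with these properties and take $N$ large.

### B.2. Quadratic models

**Lemma B.2.** *Let $Q$ be a polynomial of degree at most 2, let $J$ be a compact interval, and put $\tilde M=X+\int\nabla Q(X)$. Then $X=X^0+U$ on $J$, where $\sup_J|U|+[U]_J\le C(d)[\tilde M]_J$ and each coordinate of $X^0$ in an orthonormal eigenbasis of $\nabla^2Q$ is monotone.*

*Proof.* Consider one coordinate, with eigenvalue $\lambda$, and extend $\tilde M$ continuously by constants outside $J$. If $\lambda=0$, take $U=\tilde M-\tilde M(\min J)$. Otherwise take
$$U(t)=\int_0^\infty|\lambda|e^{-|\lambda|u}\big(\tilde M(t)-\tilde M(t-u\operatorname{sgn}\lambda)\big)\,du.$$
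The bounds follow from the triangle inequality. Since $\dot U=-\lambda U+\dot{\tilde M}$, the difference $X-U$ solves an autonomous scalar affine ODE, and is therefore monotone. ∎

Let $\delta\in(0,1)$ be a small constant. We define consecutive *cells* $J_i=[t_i,t_{i+1})$, starting from $t_0=0$. Let $\rho_i$ be the value of $\rho$ for the $N$ with $t_i\in[\tau_N,\tau_{2N})$. Let $T_i=t_{i+1}-t_i$ be the unique solution of
$$T_i=\delta r_i^{2-\kappa},\qquad r_i=\max\Big\{\rho_i,\ \max_{0\le u\le T_i}|X(t_i+u)-X(t_i)|\Big\}.$$
The cells exhaust $[0,\infty)$, because $X$ is locally bounded. A cell meeting $I_j$ has $\rho_i\asymp\rho$ and $T_i\le C\ell<\bar\ell$, so it lies in $3I_j$.

Let $\bar X_i$ be the mean of $X$ on $J_i$. Put $\mu_i=[M]_{J_i}$, $\Delta_i^-=\bar X_i-X(t_i)$, $\Delta_i^+=X(t_{i+1})-\bar X_i$ and $\Delta_i=\Delta_i^-+\Delta_i^+$. The *energy* of the cell is
$$\mathcal E_i=f(\bar X_i)+\frac{|\Delta_i^-|^2-|\Delta_i^+|^2}{4T_i},$$
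and we set $\mathcal E(t)=\mathcal E_i$ on $J_i$. Note that
$$|\mathcal E_i-f(\bar X_i)|\le r_i^2/T_i=r_i^\kappa/\delta.\tag{B.2}$$

**Lemma B.3.** *If $\delta$ is small enough, then with $\nu_i=\rho_i+\rho_{i+1}+\mu_i+\mu_{i+1}$,*
$$\mathcal E_{i+1}-\mathcal E_i\le-r_i^\kappa-r_{i+1}^\kappa+C\nu_i^\kappa.$$

*Proof.* In this proof, constants do not depend on $\delta$. Let $R=\max\{r_i,r_{i+1}\}$ and $T=\min\{T_i,T_{i+1}\}=\delta R^{2-\kappa}$. Let $Q$ be the quadratic Taylor polynomial of $f$ at $X(t_{i+1})$. Since $T_ir_i^{\kappa-1}=\delta r_i$, the forcing in Lemma B.2 satisfies
$$\mu:=[\tilde M]_{[t_i,t_{i+2}]}\le\nu_i+C\delta R.$$
For $j=i,i+1$ we have $T_j\nabla Q(\bar X_j)=-\Delta_j+O(\mu)$. Also,
$$Q(\bar X_{i+1})-Q(\bar X_i)=\tfrac12\big\langle\nabla Q(\bar X_i)+\nabla Q(\bar X_{i+1}),\ \Delta_i^++\Delta_{i+1}^-\big\rangle.$$
Replacing $X$ by $X^0$ changes the four vectors $\Delta_i^\pm,\Delta_{i+1}^\pm$ by $O(\mu)$. After this replacement they have the same sign in each coordinate, so their pairwise inner products are nonnegative. Therefore
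$$f(\bar X_{i+1})-f(\bar X_i)\le-\frac{|\Delta_i^+|^2}{2T_i}-\frac{|\Delta_{i+1}^-|^2}{2T_{i+1}}+\frac{C\mu(R+\mu)}{T}+CR^\kappa.$$
Adding the correction terms in the definition of the energy gives
$$\mathcal E_{i+1}-\mathcal E_i\le-\frac{|\Delta_i|^2}{8T_i}-\frac{|\Delta_{i+1}|^2}{8T_{i+1}}+\frac{C\mu(R+\mu)}{T}+CR^\kappa.$$
For the index $j$ with $r_j=R$, the monotonicity of $X^0$ gives $R\le\rho_j+|\Delta_j|+C\mu$. Hence
$$\delta(\mathcal E_{i+1}-\mathcal E_i)\le R^{\kappa-2}\big[-R^2/16+C(\nu_i+\delta R)(R+\nu_i)\big].$$
For small $\delta$, Young's inequality bounds the right side by $-R^\kappa/32+C\nu_i^\kappa$. Fixing such a $\delta\le1/64$ proves the claim. ∎

From now on, constants may depend on this $\delta$.

**Lemma B.4.** *Suppose that $J_i$ meets a block $I_j$ with $\beta_j\le\rho$. Then, for every 1-Lipschitz $\xi$ and all $t_i\le u<t\le t_{i+1}$,*
$$\Big|\int_u^t\langle\xi(X)-\xi(X(u)),\nabla f(X)\rangle\Big|\le Cr_i^2\log N,\qquad\int_{J_i}|f(X)-\mathcal E_i|\le Cr_i^2\log N.$$

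*Proof.* Here $\mu_i\le C\rho\le Cr_i$. Lemma B.2, applied to the quadratic Taylor polynomial at $\bar X_i$, gives $[X]_{J_i}\le Cr_i$. Hence also $[Y]_{J_i}\le Cr_i$.

Compute the first integral as a limit of dyadic Riemann sums against $dY$. The $k$-th refinement changes the sum by at most $[X]_{J_i}[Y]_{J_i}\le Cr_i^2$, and also by at most $2^{-k}(CNT_i)^2$. Since $r_i\ge1/N$ and $T_i\le N$, the first bound follows.

Let $H=\nabla^2f(\bar X_i)$. On the cell,
$$\nabla f(X)=\nabla f(\bar X_i)+H(X-\bar X_i)+O(r_i^{\kappa-1}).$$
Integrating gives $T_i|\nabla f(\bar X_i)|\le Cr_i$. Next apply the first bound on the whole cell with $\xi(x)=\operatorname{sgn}(H)x$, replacing $\xi(X(t_i))$ by $\xi(\bar X_i)$ at a cost of $Cr_i^2$. With $|H|=\operatorname{sgn}(H)H$, this yields
$$\int_{J_i}\langle|H|(X-\bar X_i),X-\bar X_i\rangle\le Cr_i^2\log N.$$
The second bound now follows from Taylor's formula at $\bar X_i$ and (B.2). ∎

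We next pass from cells to blocks. Let $S_j=\sum r_i^\kappa$, summed over the cells meeting $I_j$. By Cauchy–Schwarz and $r_i^2=T_ir_i^\kappa/\delta$, the sums over these cells satisfy
$$\Big(\sum r_i\Big)^2+\sum r_i^2\log N\le C\bar\ell S_j.\tag{B.3}$$
In particular, the oscillation of $X$ on $I_j$ is at most $C(\bar\ell S_j)^{1/2}$.

Each $\mu_i$ is at most $C\rho$ plus the variation of $B$ on $J_i$. Summing Lemma B.3 over two or more consecutive cells meeting $I_j$ therefore bounds the change of energy by $\sum(C\theta-r_i^\kappa)+C\beta_j^\kappa$. Cells with $r_i^\kappa\le2C\theta$ have length at least $c\ell$, so there are $O(\log N)$ of them. Writing $I_j=[u_j,u_{j+1}]$, we conclude that
$$\mathcal E(t)-\mathcal E(u)\le\bar\theta/2+C\beta_j^\kappa\qquad(u<t\text{ in }I_j),\tag{B.4}$$
$$\mathcal E(u_{j+1})-\mathcal E(u_j)\le\bar\theta/2+C\beta_j^\kappa-S_j/2.\tag{B.5}$$

### B.3. Models of higher degree

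Put $R_*=\theta^{1/s}$ and $T_*=N^{-2\varepsilon}R_*^2/\theta$. Since $\kappa<s$ and $\varepsilon$ is small, $\bar\ell\le T_*$.

**Lemma B.5.** *Let $[u,t]$ be a union of consecutive blocks with $t-u\le T_*$ and $\sum\beta_j^2\le\rho^2$. Suppose that $|X-X(u)|\le R_*$ on $[u,t]$. Then*
$$\mathcal E(t)-\mathcal E(u)\le CN^\varepsilon\bar\theta-c\,|X(t)-X(u)|^2/T_*.$$

*Proof.* Let $P$ be the Taylor polynomial of $f$ of degree $m$ at $X(u)$. Along the path,
$$|f-P|\le C\theta,\qquad|\nabla f-\nabla P|\le C\theta/R_*\le C\sqrt{\theta/T_*}.\tag{B.6}$$
We apply Proposition 1 to the polynomial $P\big((\bar\theta\bar\ell)^{1/2}\,\cdot\big)/\bar\theta$ and the sequences
$$x_j=\frac{X(u_j)}{(\bar\theta\bar\ell)^{1/2}},\qquad y_j=\frac{\int_u^{u_j}\nabla P(X)}{(\bar\theta\bar\ell)^{1/2}},\qquad E_j=\frac{\mathcal E(u_j)}{\bar\theta}.$$
Fix a block $I_j$ and put $D=\bar\theta+\mathcal E(u_j)-\mathcal E(u_{j+1})$. Since $\beta_j^\kappa\le\theta$, (B.5) gives $D\ge\bar\theta/4+S_j/2$. Condition (a) then follows from (B.3).

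Over $k$ consecutive blocks, the increments of $W$, $B$ and $\int(\nabla P-\nabla f)(X)$ are at most $(\theta k\bar\ell)^{1/2}$, $\rho\sqrt k$ and $C(\theta k\bar\ell)^{1/2}$. As $\rho^2=\theta\ell$, this proves (b).

For (c), let $(\xi,b,h)$ be a test triple for $P$. By (B.4), $|\mathcal E-\mathcal E(u_j)|\le4D$ on $I_j$. Lemma B.4, (B.3) and (B.6) then give
$$\Big|\int_{I_j}\langle\xi(X),\nabla P(X)\rangle-h\bar\ell\Big|\le\int_{I_j}|P(X)-b|\le\bar\ell\big(|\mathcal E(u_j)-b|+CD\big).$$
It remains to freeze $\xi$ at $X(u_j)$. Split $I_j$ along the cells, and use Lemma B.4 and $[Y]_{J_i}\le Cr_i$. This gives
$$\Big|\int_{I_j}\langle\xi(X)-\xi(X(u_j)),\nabla f(X)\rangle\Big|\le C\sum r_i^2\log N+C\Big(\sum r_i\Big)^2\le C\bar\ell D.$$
Replacing $\nabla f$ by $\nabla P$ here costs at most $C(\bar\ell S_j)^{1/2}(\theta\bar\ell)^{1/2}\le C\bar\ell D$. Division by $\bar\theta\bar\ell$ gives (c).

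The constant $A$ is independent of $N$, and there are at most $N$ blocks. Proposition 1 now gives the claim. ∎

### B.4. Putting the estimates together

Let $u<t$ lie in one epoch. Group the full blocks between them, from left to right, into *runs*. A run ends with the first block by whose end one of the following has occurred:

1. the sum of $\beta_j^2$ over the run exceeds $\rho^2$;
2. the length of the run is at least $T_*$;
3. $X$ has moved farther than $R_*$ from its position at the start of the run;
4. no full block remains.

Lemma B.5 applies to the run without its last block $I_j$, if anything remains, and (B.5) applies to $I_j$. The energy thus rises by at most $CN^\varepsilon\bar\theta+C\beta_j^\kappa$ over the run.

In case 3, either the displacement before $I_j$ or the oscillation on $I_j$ is at least $R_*/2$. The negative terms in these two estimates then have total size at least $cR_*^2/T_*=cN^{2\varepsilon}\theta$, which exceeds $CN^\varepsilon\bar\theta$. Such a run gains at most $C\beta_j^\kappa$.

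By Lemma B.1, at most $\sum\beta_j^2/\rho^2\le N^{1+\varepsilon}\gamma^\kappa/\theta$ runs end by case 1. At most $CN\gamma/T_*\le CN^{1+4\varepsilon}\gamma^\kappa/\theta$ runs end by case 2; this count is where $\kappa=3-2/s$ is used. At most one run ends by case 4. Treating the incomplete blocks at the two ends with (B.4), we obtain
$$\mathcal E(t)-\mathcal E(u)\le CN^{6\varepsilon}\big(N^{1-p\kappa}+N^{-p}\big).$$
For small $\varepsilon$, this is summable over the powers of 2. Hence $\mathcal E(t)$ has a limit in $[-\infty,\infty)$. Lemma B.1 also shows that $\mu_i\to0$, so $\nu_i\to0$.

Suppose that the limit is $-\infty$. Since $f$ is bounded below, (B.2) forces $r_i\to\infty$ and $T_i\to0$. Eventually $r_i\le\mu_i+\int_{J_i}|\nabla f(X)|$, so the mean of $|\nabla f(X)|$ on $J_i$ tends to infinity. This contradicts assertion 1 of Lemma B.1.

The limit is therefore finite, and Lemma B.3 gives $r_i\to0$ and $T_i\to\infty$. Since $|\int_{J_i}\nabla f(X)|\le r_i+\mu_i$,
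$$\sup_{J_i}|\nabla f(X)|\le(r_i+\mu_i)/T_i+2Lr_i\longrightarrow0.$$
Together with (B.2), this gives $f(X(t))-\mathcal E(t)\to0$. Theorem 1 follows. ∎

## Appendix C. Non-convergence analysis

We prove Theorem 2(b). The objective will consist of long, nearly flat ascents, each followed by a cliff.

For the cliff, fix a function $\varphi$ equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. We require it to be smooth with $\varphi'<0$ on $(0,1)$, and to satisfy $\varphi(u)=1-u^s$ and $\varphi(1-u)=u^s$ for small $u>0$.

### C.1. Geometric constructions

**Lemma C.1.** *There are an $s$-smooth function $g$, meshes $r_k=r_0\lambda^k$ with $0<\lambda\le1/2$, and, for all large $k$, self-avoiding nearest-neighbor paths $V_k$ in $r_k\mathbb Z^d$ from $a_k$ to $b_k$, such that:*

1. *$V_k$ has $O(r_k^{-s})$ vertices, and at each of them $|\nabla^jg|=O(r_k^{s-j})$ for $1\le j\le m$.*
2. *$a_{k+1}=b_k+e_1$, and $g(b_k+x)=\varphi(x_1)$ for $x$ in a fixed neighborhood of the segment $[0,e_1]$.*
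3. *The cubes $v+[-\frac34r_k,\frac34r_k]^d$, $v\in V_k$, are disjoint for different $k$. With $w_k=r_{k+1}/(16d)$, the chutes $b_k+[0,1]\times[-w_k,w_k]^{d-1}$ are pairwise disjoint, and the $k$-th chute meets only the cubes at $b_k$ and $a_{k+1}$.*

*If $d>s$, the paths can be taken in a bounded set, with $g(x)=|x|$ outside a ball.*

*Proof.* In any dimension, take $r_k=2^{-k}$ and $L_k=\lceil r_k^{1-s}\rceil$. Place integer points on the first axis with $b_k=a_k+L_ke_1$ and $a_{k+1}=b_k+e_1$, and let $V_k$ be straight. Let $g$ depend only on $x_1$. It rises from $a_k$ to $b_k$ with profile $1-\varphi(\cdot/L_k)$, falls from $b_k$ to $a_{k+1}$ with profile $\varphi$, and vanishes before the first ascent. Properties 1–3 are immediate.

Now let $d>s$, so that $d\ge3$.

*The function.* By Assouad [1, Proposition 4.4], there is an arc $\Gamma:[0,1]\to\mathbb R^d$ with $|\Gamma(t)-\Gamma(u)|\asymp|t-u|^{1/s}$. It is not convex, so by Motzkin's theorem some point has two nearest points on it. Keep the subarc between these two. After a similarity and an affine reparametrization, $\Gamma(0)=4e_1$, $\Gamma(1)=-3e_1$, and $\Gamma$ avoids an open ball with both endpoints on its boundary. On the chord $\Sigma=[-3e_1,4e_1]$, the distance to $\Gamma$ is therefore comparable to the distance to the nearer endpoint.

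Prescribe the value $t$ and vanishing derivatives at $\Gamma(t)$. Prescribe the jets of $\varphi(x_1)$ on $\Sigma$ and on a small closed neighborhood of $[0,e_1]$. By the two distance comparisons, the Taylor remainders of these $m$-jets between points $x,y$ are $O(|x-y|^{s-j})$ at each order $j\le m$. Whitney's extension theorem [19, Chapter VI, Theorem 4] gives an $s$-smooth extension $g$. A cutoff makes $g(x)=|x|$ outside a large ball.

*Room beside the curve.* Put $K=\Gamma\cup\Sigma$. There are $c_1,c_2\in(0,1)$ such that, for all $z\in K$ and $0<\varrho\le1$:

- the ball of radius $\varrho$ about $z$ contains a point at distance at least $c_1\varrho$ from $K$;
- any two points within $3\varrho$ of $z$ and at distance at least $c_1\varrho$ from $K$ can be joined, within $4\varrho$ of $z$, by a curve at distance at least $c_2\varrho$ from $K$.

Indeed, suppose that either statement fails for every choice of its constant. By Arzelà–Ascoli, the offending sets $(K-z)/\varrho$ have a subsequence converging locally to a closed set $K_\infty$. This set lies in the union of a line and the image of an interval under a map obeying the same two-sided bound as $\Gamma$. It thus has topological dimension at most $1\le d-2$. Its complement in any open ball is then nonempty and connected [11, Theorem IV.4]. A point or a compact path in that complement stays away from the approximating sets, which is a contradiction.

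*The paths.* Choose $1/\lambda$ and $1/r_0$ to be large integers, depending on $c_2$ and $d$. Put $\varrho_k=\lambda^k$, $a_k=e_1+\varrho_{k-1}e_2$ and $b_k=\varrho_ke_2$. Form the lattice walk
$$a_k\to e_1+2\varrho_ke_2\to3e_1+2\varrho_ke_2\rightsquigarrow-2e_1+\varrho_ke_2\to b_k.$$
The plain arrows are straight segments. For the remaining part, chain the curves supplied above along the arc $K\setminus(-2e_1,3e_1)$, and approximate the result in $r_k\mathbb Z^d$. This part stays within $5\varrho_k$ of that arc and at distance at least $c_2\varrho_k/2$ from $K$. Erase loops from the whole walk to obtain $V_k$.

The set $K$ is covered by $O(r_k^{-s})$ balls of radius $r_k$. Every vertex lies within $O(r_k)$ of a point of $K$ where $\nabla g,\dots,\nabla^mg$ vanish. This proves property 1, and property 2 holds by construction.

Apart from their first segments, the walks lie in separated ranges of $\operatorname{dist}(\cdot,K)$. Near $[0,e_1]$, the $k$-th walk lies in the $(x_1,x_2)$-plane and consists only of the pieces
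$$\{x_1\le0,\ x_2=\varrho_k\},\qquad\{x_1=1,\ 2\varrho_k\le x_2\le\varrho_{k-1}\},\qquad\{x_1\ge1,\ x_2=2\varrho_k\}.$$
Property 3 follows. ∎

### C.2. Proof of Theorem 2(b)

**The objective.** Choose a smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to 1 on $[-\frac14,\frac14]$ and supported in $(-\frac34,\frac34)$, with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$. For $v\in V_k$, put $\chi_v(x)=\prod_l\chi((x_l-v_l)/r_k)$. With $\mu_k=(r_k/4)^{s-2}$, we place a quadratic well at each vertex:
$$f(x)=g(x)+\sum_k\sum_{v\in V_k}\chi_v(x)\Big[g(v)+\frac{\mu_k}2|x-v|^2-g(x)\Big].$$
By property 1, each summand has $j$-th derivatives $O(r_k^{s-j})$ for $j\le m$, and its $m$-th derivative has bounded Hölder seminorm. Each point lies in at most $2^d$ of the supports. Hence $f$ is $s$-smooth, and it is confining in the bounded construction.

**The noise.** For $v\in V_k$, let $e_v$ be the direction of the outgoing edge, with $e_{b_k}=e_1$. Use coordinates $x=v+ue_v+y$ with $y\perp e_v$, and define the tube
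$$H_v=\{-w_k\le u\le\tfrac78r_k,\ \ |y|_\infty\le w_k\}.$$
The tubes are pairwise disjoint, by self-avoidance and property 3.

We use $\gamma_n=n^{-p}$ and start at a late index, which is equivalent to the shift in the statement. Let $t_k=r_k^{2-2s}$, and let $\Lambda$ be a constant chosen below. Put
$$\underline\gamma_k=\min\{\gamma_n:\tau_n\le\Lambda t_k\}\asymp t_k^{-p/(1-p)},\qquad\sigma_k^2=r_k^s/\underline\gamma_k.$$
Let $z=\sigma_ke_v$ on $H_v$, and $z=0$ outside the tubes. The inequality $p\le s/(3s-2)$ is equivalent to $(2s-2)p/(1-p)\le s$, so $z$ is bounded.

Round $k$ starts on entry into $H_{a_k}$ and ends on entry into $H_{a_{k+1}}$. We analyze it at times in $[c't_k,\Lambda t_k]$, for a fixed $c'>0$ and large $k$, and we drop the index $k$ from $r,\mu,w,\sigma$. At these times,
$$\gamma_n\sigma^2\ge r^s\ge\mu r^2,\qquad\gamma_n\sigma=o(r).\tag{C.1}$$
The constants in the duration estimates below do not depend on $c'$ or $\Lambda$.

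**Crossing a tube.** A crossing lasts from entry into $H_v$ until $u>7r/8$. On the region $-r/4\le u\le r$, $|y|_\infty\le w$, we have $|\partial_uf|\le C\mu r$, and $\nabla_yf$ is a multiple of $y$ with coefficient in $[0,\mu]$. For $|u|\le r/4$ we have $\partial_uf=\mu u$.

By (C.1), steps are shorter than $w$, and the bound $|y|_\infty\le w$ is preserved. If the iterate leaves the tube backward, it lands in $-2w\le u<-w$. There it meets no noise and drifts forward at speed at least $\mu w$.

Let $G_n=\exp(\alpha u_n/r)$, where $u_n$ is the $u$-coordinate of $X_n$. Behind the tube, $G_{n+1}/G_n\ge e^{\alpha\gamma_n\mu w/r}$. Inside it, (C.1) gives
$$\mathbb E[G_{n+1}/G_n\mid\mathcal F_n]\ge e^{-C\alpha\gamma_n\mu}\cosh(\alpha\gamma_n\sigma/r)\ge e^{-C\alpha\gamma_n\mu}\big(1+\alpha^2\gamma_n\mu/2\big).$$
For a large constant $\alpha$ and large $k$, both bounds are at least $1+\gamma_n\mu$. Also $e^{-\alpha}\le G_n\le e^\alpha$ throughout the crossing.

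Measure durations in the time $\tau_n$, and cut them off at $\Lambda t_k$. By optional stopping, the conditional mean of the remaining duration of a crossing is always at most $e^{2\alpha}/\mu$. Expanding the square of the duration then bounds its conditional second moment by $2e^{4\alpha}/\mu^2$. By Chebyshev's inequality for martingales, the crossings of round $k$ take total time at most $2e^{2\alpha}\#V_k/\mu$, except with conditional probability at most $2/\#V_k$.

Along $V_k$, the function $g$ rises from 0 to 1 in increments $O(r^s)$. Together with property 1, this gives $\#V_k\asymp r^{-s}$.

**Between tubes.** Let $v\ne b_k$ have successor $v'$. After the crossing of $H_v$, each step multiplies $X_n-v'$ by $1-\gamma_n\mu$ until the iterate enters $H_{v'}$. During this phase $r-u$ falls from about $r/8$ to $w$, which takes time of order $1/\mu$.

After the crossing of $H_{b_k}$, the iterate moves down the chute without noise. There $f=\varphi(u)$ until $u'=1-u$ falls below $r'=r_{k+1}$. From then on,
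$$f=\chi(u'/r')\,\tfrac12\mu_{k+1}\big(u'^2+|y|^2\big)+\big(1-\chi(u'/r')\big)u'^s.$$
For $u'\ge r'/4$ we have $\frac12\mu_{k+1}(u'^2+|y|^2)\le u'^s$, so the term of $\partial_{u'}f$ containing $\chi'$ is nonnegative. Consequently $\mu_{k+1}u'\le\partial_{u'}f\le Lu'$ for $0\le u'\le r'$.

The iterate therefore stays in the chute and advances at speed at least $cr^{s-1}$ until $u'\le r'/4$. It then contracts toward $a_{k+1}$ and enters $H_{a_{k+1}}$. The whole descent takes time $O(r^{1-s})$.

**Induction.** Since $\#V_k/\mu\asymp t_k$, outside the exceptional event the time spent in round $k$ before the cutoff is at most $C_1t_k$. A completed round takes time at least $c_0t_k$, because of the phases between tubes. Here $c_0\le1$ and $C_1$ are independent of $c'$ and $\Lambda$.

Choose $c'=c_0\lambda^{2s-2}$ and $\Lambda=2C_1+4$. Outside its exceptional event, a round starting in $[c't_k,\Lambda t_k/2]$ ends before the cutoff, at a time in
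$$[c_0t_k,\Lambda t_k]\subset[c't_{k+1},\Lambda t_{k+1}/2].$$
Start at $a_{k_0}$, at the first index with $\tau_n\ge t_{k_0}$. All rounds are then completed with probability at least $1-C\sum_{k\ge k_0}r_k^s$, which exceeds $1-\delta$ for large $k_0$.

On this event, the iterates pass within $o(1)$ of $a_k$, of $b_k$ and of $b_k+e_1/2$ as $k\to\infty$. At these points $f=0$, $f=1$ and $|\nabla f|=|\varphi'(1/2)|>0$, respectively. This proves the theorem. ∎
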